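\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Uniform convergence for samples with shared sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sample is called networked if its observations are functions of independent sources, which different observations may share. The weighted average of a single function over such a sample is known to concentrate as it would for $\nu^*$ independent observations, where $\nu^*$ is the fractional matching number of the hypergraph that records the sharing. We ask whether this remains true uniformly over a class of VC dimension $d$. Classical symmetrization does not answer the question, since the sample need not contain even two independent observations. We prove a symmetrization inequality that removes the shared sources in stages, and obtain the rate $\sqrt{d/\nu^*}$ with a universal constant. For $n$ observations forming a read-$k$ family the rate is $\sqrt{dk/n}$. A matching lower bound holds on \emph{every} hypergraph, which determines the minimax rate of agnostic learning from networked samples.\\
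The inequality also applies to real-valued classes and to Banach spaces of nontrivial type. It has a limit, though: there is a class that converges uniformly on all independent samples and fails to do so on read-$k$ samples with $n/k\to\infty$.
\end{abstract}

\section{Introduction}

Observations $X_1,\ldots,X_n$ are often dependent because they were built from common material. Ratings share users and items, the terms of a $U$-statistic share data points, and the nodes of a Bayesian network share ancestors. In each case there are independent \emph{sources} $\xi_v$, and $X_i$ is a function of the sources in some set $A_i$. The sets $A_i$ are the edges of a hypergraph $G$. Frequently $G$ is known while nothing is known about the functions, and one would like to tell from $G$ alone how much can be learned from the sample.

If the edges are disjoint, the observations are independent and the answer is classical \cite{VC,BLM}.\\

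\noindent{\bf Vapnik--Chervonenkis principle.}
{\em On $n$ independent observations, the frequencies of all events in a class of VC dimension $d$ are simultaneously within order $\sqrt{d/n}$ of their probabilities.}\\

\noindent There are two established ways to allow for overlapping edges. The first splits the sample into independent subsamples by a fractional colouring \cite{Janson,Usunier,ZhangAmini}. It keeps the VC dimension, but the effective sample size is at most the largest number $\nu$ of disjoint edges. The second rests on Finner's generalization of H\"older's inequality \cite{Finner}. It gives tail bounds for a single function in which the effective sample size is the \emph{fractional} matching number $\nu^*$. Such bounds were proved by Gavinsky, Lovett, Saks and Srinivasan \cite{GLSS} for read-$k$ families, where no source is used more than $k$ times, and by Wang, Guo and Ramon \cite{WGR} for general hypergraphs. The learning bounds in \cite{WGR} come from covering the class in the supremum norm. For classifiers this amounts to counting the hypotheses, so the VC dimension is lost.

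To see what is at stake, give every pair of observations a source of its own. Then $\nu=1$ and $\nu^*=n/2$. Each single frequency is accurate to order $1/\sqrt n$, yet neither method says anything about an infinite class of VC dimension two. To our knowledge it has remained open whether $d$ and $\nu^*$ can appear in the same bound. We show that they can.\\

\noindent{\bf Networked Vapnik--Chervonenkis principle (informal version).}
{\em On any hypergraph, suitably weighted frequencies of all events in a class of VC dimension $d$ are simultaneously within order $\sqrt{d/\nu^*}$ of their probabilities. The constant is universal, and on no hypergraph can a learning rule guarantee a better rate.}\\

\noindent The principle is not a consequence of the known tail bounds. We will exhibit a sample that satisfies Finner's inequality exactly as a read-$2$ family does, and on which a class of VC dimension two does not converge. The proof therefore has to work with the sources themselves.

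Section \ref{secSetup} fixes the model. In Section \ref{secMain} we construct the resampling scheme and derive a bound for arbitrary bounded classes. Section \ref{secApp} turns it into the principle above (Corollary \ref{corVC} and Theorem \ref{thmMinimax}) and into an inequality for random vectors, and then examines which assumptions can be weakened. Longer proofs are collected in the appendices.

\section{Networked samples and Rademacher complexity}\label{secSetup}

Write $[n]=\{1,\ldots,n\}$. Throughout, $G$ is a hypergraph with a finite vertex set $V$ and non-empty edges $A_1,\ldots,A_n\subseteq V$. For $S\subseteq V$ we put $\xi_S=(\xi_v)_{v\in S}$. The letter $C$ stands for universal constants. All classes are countable and consist of measurable functions or sets, so that suprema are measurable.

\begin{Def}[networked sample]\label{defSample}$ $\\
Random variables $X_1,\ldots,X_n$ with values in a space $\cX$ form a \emph{$G$-sample} if there are independent random variables $\xi=(\xi_v)_{v\in V}$ and measurable maps $\varphi_i$ such that $X_i=\varphi_i(\xi_{A_i})$ for all $i$.\\
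A \emph{fractional matching} is a vector $w\in[0,\infty)^n$ with $\sum_{i:\,v\in A_i}w_i\le1$ for all $v\in V$. Its \emph{size} is $N=\sum_iw_i$, which we assume to be positive, and $\nu^*=\nu^*(G)$ is the largest possible size. We write
\[
P_wf=\frac1N\sum_{i=1}^nw_if(X_i),\qquad Pf=\E\,P_wf .
\]
\end{Def}

These are the networked random variables of \cite{WGR}. The sources may have different laws, the maps may differ, and the $X_i$ need not be identically distributed. If they are, $P$ is their common law. Private randomness of $X_i$ can be stored in any one of its sources. For a read-$k$ family we take $w_i=1/k$, so that $N=n/k$ and $P_w$ is the ordinary average. Finner's inequality \cite{Finner} states that
\begin{equation}\label{eqFinner}
\E\prod_{i=1}^n g_i(X_i)^{w_i}\le\prod_{i=1}^n\big(\E\,g_i(X_i)\big)^{w_i}\qquad\text{for all } g_i\ge0 .
\end{equation}

We measure the richness of a class by its worst-case Rademacher average. Here and below, $\eps_1,\eps_2,\ldots$ are uniform random signs, independent of each other and of everything else.

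\begin{Def}[Rademacher complexity]\label{defRad}$ $\\
For a class $\cF$ of functions $\cX\to[0,1]$ and an integer $m\ge1$, let
\[
R(m)=\sup_{x_1,\ldots,x_m\in\cX}\ \E\sup_{f\in\cF}\Big|\frac1m\sum_{t=1}^m\eps_tf(x_t)\Big| .
\]
For real $m>0$ we put $R(m)=R(\lceil m\rceil)$. Sets are identified with their indicator functions.
\end{Def}

\begin{Lem}[properties of Rademacher complexity]\label{lemRad}$ $
\begin{enumerate}
\item[$(i)$] The function $R$ is non-increasing.
\item[$(ii)$] Suppose that for any $m$ points there are $M$ vectors in $[0,1]^m$ such that the vector of values of each $f\in\cF$ is within $\alpha$ of one of them in every coordinate. Then $R(m)\le\alpha+\sqrt{2\ln(2M)/m}$.
\item[$(iii)$] A class of sets of VC dimension at most $d$, where $d\ge1$, satisfies $R(m)\le C\sqrt{d/m}$. It has at most $(em/d)^d$ traces on any $m\ge d$ points.
\end{enumerate}
\end{Lem}
\noindent Proof: An average of $m+1$ terms is the mean of the $m+1$ averages that omit one term, which gives $(i)$. Part $(ii)$ is the usual bound for the maximum of $2M$ sub-Gaussian variables. Part $(iii)$ consists of Dudley's entropy bound combined with Haussler's packing theorem \cite{Haussler}, and Sauer's lemma \cite{Sauer}; see \cite{BLM}. $\Box$\\

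\noindent For independent observations, $\E\sup_f|P_wf-Pf|\le2R(n)$ when all weights equal one \cite{VC,GineZinn}. One introduces a second sample and exchanges each observation with its copy, leaving the others alone. In a networked sample this is impossible, because replacing the sources of one observation disturbs all observations that share them.

\section{Partial resampling of the sources}\label{secMain}

Although an observation cannot be replaced as a whole, a large part of it can. In a small random subsample, a given source of one member is unlikely to be used by any other member, and all such sources can be exchanged freely. What remains is an observation that is tied to the original sources more loosely than before. To repeat the step we need a notation for such observations.

\begin{Def}[pattern]\label{defPattern}$ $\\
A \emph{pattern} is a probability distribution $\pi$ on pairs $(i,S)$ with $i\in[n]$ and $S\subseteq A_i$, under which $i$ has probability $w_i/N$. Its \emph{load} is $\lambda(\pi)=\max_{v\in V}\pi(v\in S)$. We put
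\[
Q_\pi f=\sum_{i,S}\pi(i,S)\,\E\big[f(X_i)\,\big|\,\xi_S\big],
\]
where the conditional expectation is obtained by integrating out the sources in $A_i\setminus S$.
\end{Def}

The pattern $\pi_0$ that always takes $S=A_i$ has load at most $1/N$ and satisfies $Q_{\pi_0}=P_w$. At the other extreme, a term with $S=\emptyset$ is just $\E f(X_i)$. Hence for $f$ with values in $[0,1]$,
\begin{equation}\label{eqLimit}
|Q_\pi f-Pf|\le\pi(S\ne\emptyset)\le|V|\,\lambda(\pi).
\end{equation}
The next lemma lowers the load at the price of one symmetrization.

\begin{Lem}[exchange of unshared sources]\label{lemSwap}$ $\\
Let $\pi$ be a pattern and $T\ge1$ an integer. There are a pattern $\pi'$ with
\begin{equation}\label{eqLoad}
\lambda(\pi')\le(T-1)\,\lambda(\pi)^2
\end{equation}
and, on an extension of the probability space, random points $Y_1,Y_1',\ldots,Y_T,Y_T'$ of $\cX$ with the following properties.
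\begin{enumerate}
\item[$(i)$] For all $t$ and all $P$-integrable $f$ we have $\E[f(Y_t)\,|\,\xi]=Q_\pi f$ and $\E[f(Y'_t)\,|\,\xi]=Q_{\pi'}f$. In particular, each of the $2T$ points has law $P$.
\item[$(ii)$] For each $t$, interchanging $Y_t$ and $Y_t'$ does not change the joint law of the $2T$ points.
\end{enumerate}
\end{Lem}
\noindent Proof: Draw $(I_1,S_1),\ldots,(I_T,S_T)$ from $\pi$ and take copies $\xi^1,\ldots,\xi^T$ of $\xi$, all independent of each other and of $\xi$. Let
\[
S_t'=S_t\cap\bigcup_{u\ne t}S_u
\]
be the part of $S_t$ that is shared with other draws. The law of $(I_t,S_t')$ does not depend on $t$, and we call it $\pi'$. It is a pattern. By independence of the draws,
\[
\Pr(v\in S_t')=\Pr(v\in S_t)\,\Pr\Big(v\in\bigcup_{u\neq t}S_u\Big)\le(T-1)\lambda(\pi)^2 .
\]
Let $Y_t$ be the value of $\varphi_{I_t}$ when the sources in $S_t$ are read from $\xi$ and those in $A_{I_t}\setminus S_t$ from $\xi^t$. Define $Y_t'$ in the same way, with the same copy $\xi^t$ and with $S_t'$ in place of $S_t$. Integrating first over $\xi^t$ and then over the draws gives $(i)$.

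For $(ii)$, condition on all the draws and fix $t$. Interchange $\xi_v$ and $\xi_v^t$ for every $v\in S_t\setminus S_t'$. This preserves the joint law of $(\xi,\xi^1,\ldots,\xi^T)$, and it turns $Y_t$ into $Y_t'$ and $Y_t'$ into $Y_t$. For $u\ne t$, the points $Y_u$ and $Y_u'$ depend only on $\xi^u$ and $\xi_{S_u}$. Since $S_u$ is disjoint from $S_t\setminus S_t'$, they do not change. $\Box$\\

\noindent The square in (\ref{eqLoad}) is the important feature. As the load falls, $T$ may grow, so the later steps become cheaper and their costs can be summed.

Choose positive integers $T_0,T_1,\ldots$ and positive numbers $N_0,N_1,\ldots$ with
\begin{equation}\label{eqSchedule}
N_0=N,\qquad (T_j-1)N_{j+1}\le N_j^2,\qquad N_j\to\infty .
\end{equation}
Starting from $\pi_0$, let $\pi_{j+1}$ be the pattern that Lemma \ref{lemSwap} produces from $\pi_j$ and $T_j$, and write $Q_j=Q_{\pi_j}$. By induction $\lambda(\pi_j)\le1/N_j$. So (\ref{eqLimit}) yields
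\begin{equation}\label{eqTelescope}
P_wf-Pf=\sum_{j\ge0}\big(Q_jf-Q_{j+1}f\big),
\end{equation}
uniformly over functions with values in $[0,1]$. The number of sources enters only through this limit and has no effect on the bounds. We mostly use the \emph{doubling schedule} $N_j=2^jN$, $T_j=\lceil2^{j-1}N\rceil$, which satisfies (\ref{eqSchedule}).

\begin{Thm}[symmetrization for networked samples]\label{thmMain}$ $\\
Let $X_1,\ldots,X_n$ be a $G$-sample, $w$ a fractional matching of size $N$, and $\cF$ a class of functions $\cX\to[0,1]$. Put $Z=\sup_{f\in\cF}|P_wf-Pf|$. Then
\begin{equation}\label{eqMain}
\E Z\le2\sum_{j\ge0}R(2^{j-1}N),
\end{equation}
and for $0<\delta<1$, with probability at least $1-\delta$,
\begin{equation}\label{eqMainTail}
Z\le2\sum_{j\ge0}R(2^{j-1}N)+7\sqrt{\frac{\ln(1/\delta)}N}\,.
\end{equation}
If $N>1$, we also have
\begin{equation}\label{eqDini}
\E Z\le5\int_{N^{1/3}}^\infty\frac{R(m)}{m\ln m}\,dm .
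\end{equation}
\end{Thm}
\noindent The proof is in Appendix \ref{apMain}. If $R(m)\le B/\sqrt m$ for all $m$, the series in (\ref{eqMain}) is geometric and $\E Z\le10B/\sqrt N$. Thus every worst-case Rademacher bound of this form carries over from independent to networked samples, with $N$ in place of $n$. Inequality (\ref{eqDini}) is meant for classes whose complexity decays very slowly. It shows that $R(m)=O\big((\ln\ln m)^{-a}\big)$ with $a>1$ already forces $\E Z\to0$ as $N\to\infty$.

\section{Implications for learning from networked samples}\label{secApp}

\subsection{Classes of finite VC dimension}

Combining Theorem \ref{thmMain} with Lemma \ref{lemRad}$(iii)$ gives the first half of the principle stated in the introduction.

\begin{Cor}[networked Vapnik--Chervonenkis inequality]\label{corVC}$ $\\
Let $\cB$ be a class of sets of VC dimension $d\ge1$. For every $G$-sample and every fractional matching of size $N$,
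\[
\E\sup_{B\in\cB}|P_w(B)-P(B)|\le C\sqrt{d/N},
\]
and with probability at least $1-\delta$ the supremum is at most $C\sqrt{(d+\ln(1/\delta))/N}$. One may take $N=\nu^*(G)$. For the unweighted frequencies of a read-$k$ family one may take $N=n/k$.
\end{Cor}

For the second half, let $\cH$ be a class of binary classifiers and let the observations be labelled points with a common law $P$. A learning rule sees $G$ and the sample and outputs a classifier, possibly at random and possibly outside $\cH$. Its excess risk is the error probability of this classifier under $P$ minus the infimum of the error probabilities in $\cH$. Denote by $\mathcal E(G,\cH)$ the infimum over learning rules of the largest expected excess risk over all identically distributed $G$-samples.

\begin{Thm}[minimax rate on every hypergraph]\label{thmMinimax}$ $\\
For every hypergraph $G$ and every class $\cH$ of VC dimension $d\ge1$,
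\[
\frac1{24}\min\Big\{1,\sqrt{d/\nu^*(G)}\Big\}\le\mathcal E(G,\cH)\le C\min\Big\{1,\sqrt{d/\nu^*(G)}\Big\}.
\]
The upper bound is attained by minimizing the empirical error, weighted with a maximum fractional matching.
\end{Thm}
\noindent The proof is in Appendix \ref{apMinimax}. It shows that the weighted rule proposed in \cite{WGR} is optimal up to a constant. As for independent data, rare events are estimated more accurately.

\begin{Prop}[relative deviations]\label{propRel}$ $\\
In the setting of Corollary \ref{corVC} let $N\ge d$ and $\gamma,\delta\in(0,1]$, and put $\Delta=\big(d\ln(eN/d)+\ln(1/\delta)\big)/N$. With probability at least $1-\delta$, all $B\in\cB$ satisfy
\[
P(B)\le(1+\gamma)P_w(B)+C\Delta/\gamma\qquad\text{and}\qquad P_w(B)\le(1+\gamma)P(B)+C\Delta/\gamma .
\]
\end{Prop}
\noindent The proof is in Appendix \ref{apRel}. A few comments on these results are in order.\\
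$\mathbf{(a)}$ With $\gamma=1$, the sample meets every set of $\cB$ whose probability exceeds $C\Delta$. This is the $\eps$-net theorem \cite{HausslerWelzl} for networked samples. It bounds the error of any consistent classifier by $C\Delta$.\\
$\mathbf{(b)}$ If all edges have at most $r$ vertices, then $\nu^*\le r\nu$, and keeping only a largest set of disjoint edges gives the rate $\sqrt{rd/\nu^*}$. Corollary \ref{corVC} removes the factor $r$, which can be arbitrarily large.\\
$\mathbf{(c)}$ The lower bound uses the freedom of Definition \ref{defSample} to choose the maps and the laws of the sources. Under further assumptions on these, faster rates are possible \cite{WWLP}.\\
$\mathbf{(d)}$ The supremum over points in Definition \ref{defRad} cannot be replaced by $n$ independent draws from $P$. Give each pair $v\subseteq[n]$ a source that is uniform on $[q]$, let $X_i=(i,(\xi_v)_{v\ni i})$, and let $\cB$ consist of the possible values of the set $\{X_1,\ldots,X_n\}$. This sample is read-$2$ and has $Z\ge1-1/q$. But two independent draws from $P$ lie in a common member of $\cB$ with probability at most $1/q$. So the expected Rademacher average at $n$ such draws is at most $1/n+n^2/q$.\\
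Two examples show the range of the corollary.\\
\textbf{Example (incomplete $U$-processes of any order):} Take $m$ independent data points and any family of $r$-element blocks that covers all points equally often. Then $N=m/r$, and the block averages of a VC class of $\{0,1\}$-valued kernels converge uniformly at the rate $\sqrt{dr/m}$. Hoeffding's averaging argument \cite{Hoeffding} gives this rate when \emph{all} blocks are used. Now it also holds, for instance, for the lines of a projective plane, no two of which are disjoint.\\
\textbf{Example (Bayesian networks):} Suppose each node of a directed acyclic graph is a function of its parents and of independent noise, and $n$ nodes are observed. Count each node among its own ancestors. If no $k+1$ observed nodes have a common ancestor, the noise variables make the observations a read-$k$ family. The rate is then $\sqrt{dk/n}$, whatever the number of hidden nodes.

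\subsection{Sums of random vectors}

Lemma \ref{lemSwap} is not restricted to bounded functions. Recall that a separable Banach space has type $p\in(1,2]$ with constant $\tau$ if $\E\|\sum_t\eps_tx_t\|^p\le\tau^p\sum_t\|x_t\|^p$ for all finite sequences $(x_t)$.

\begin{Thm}[type inequality for networked vectors]\label{thmType}$ $\\
Let $X_1,\ldots,X_n$ be a $G$-sample with finite $p$-th moments in a space of type $p$ with constant $\tau$. For every fractional matching $w$,
\[
\Big(\E\Big\|\sum_iw_i(X_i-\E X_i)\Big\|^p\Big)^{1/p}\le\frac{6p}{p-1}\,\tau\,\Big(\sum_iw_i\,\E\|X_i\|^p\Big)^{1/p}.
\]
\end{Thm}
\noindent Proof: Use the doubling schedule and let $f$ be the identity map. Part $(i)$ of Lemma \ref{lemSwap} holds for it with Bochner integrals. Put $\mu^p=N^{-1}\sum_iw_i\E\|X_i\|^p$ and $\theta=1-1/p$. Jensen's inequality, part $(ii)$ of the lemma and the type inequality give
\[
\|Q_jf-Q_{j+1}f\|_{L^p}\le\Big\|\frac1{T_j}\sum_t\eps_t(Y_t-Y_t')\Big\|_{L^p}\le2\tau\mu\,T_j^{-\theta},
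\]
because all $Y_t$ and $Y_t'$ have law $P$. Since $\pi_j(S\neq\emptyset)\to0$, we have $Q_jf\to Pf$ in $L^p$. Using $1-2^{-\theta}\ge\theta/2$ and $2^\theta\le\sqrt2$, we find $\sum_jT_j^{-\theta}\le3N^{-\theta}/\theta$. Summing over $j$ and multiplying by $N$ proves the claim. $\Box$\\

\noindent For a read-$k$ family, the $p$-th moment of the centred sum is therefore at most a constant times $k^{p-1}\sum_i\E\|X_i\|^p$. The case $k=1$ shows that type $p$ is necessary for this.

\subsection{Uniform convergence from weaker assumptions?}\label{secLimits}

The scalar tail bounds of \cite{GLSS,WGR} all follow from (\ref{eqFinner}), and one might hope that Corollary \ref{corVC} does as well. This is not so.

\begin{Prop}[Finner's inequality does not suffice]\label{propFinner}$ $\\
For every $n\ge3$ and $\alpha>0$ there are random variables $X_1,\ldots,X_n$ that satisfy (\ref{eqFinner}) with all $w_i=1/2$, and a class $\cB$ of VC dimension at most two, such that always
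\[
\sup_{B\in\cB}\big(P_w(B)-P(B)\big)\ge1-\alpha .
\]
\end{Prop}

One might instead keep the sources and relax the assumption on the class. On independent samples, $R(m)\to0$ is enough for uniform convergence, and it is equivalent to finite fat-shattering dimension at every scale \cite{ABCH}. On networked samples it is not enough.

\begin{Thm}[a class that converges only on independent samples]\label{thmStar}$ $\\
There is a class $\cF$ of $[0,1]$-valued functions with $R(m)\le C/\log_2\log_2m$ for all $m\ge4$ and with the following property. For every power of two $k\ge8$ there is a read-$k$ family of $n=k^2$ observations whose unweighted averages always satisfy
\[
\sup_{f\in\cF}\big(P_wf-Pf\big)\ge1-2^{-k}.
\]
\end{Thm}
\noindent The two constructions are given in Appendices \ref{apFinner} and \ref{apStar}. Neither uses identically distributed observations. Together with (\ref{eqDini}), the theorem locates the boundary: $R(m)=O\big((\ln\ln m)^{-a}\big)$ guarantees uniform convergence on networked samples if $a>1$, and does not if $a=1$. So the summation over scales in Theorem \ref{thmMain} cannot be replaced by a single term.

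\section{Discussion}

We have shown that, for binary classification, a networked sample is worth $\nu^*$ independent observations up to a universal factor. The proof resamples the sources that a random subsample does not share, and repeats this with ever larger subsamples.

The exchange with a second sample goes back to Vapnik and Chervonenkis \cite{VC}, and its form with random signs is taken from \cite{GineZinn}. The model, the weighting and the parameter $\nu^*$ are those of Wang, Guo and Ramon \cite{WGR}, which is the closest earlier work. Appendix \ref{apRel} uses the offset device of \cite{LRS}. Appendix \ref{apMinimax} combines the standard hypercube lower bound \cite{DGL} with randomized rounding of a fractional cover.

Several neighbouring questions have been studied. Risk bounds under a low-noise condition are known when each observation has two sources \cite{WWLP}. For incomplete $U$-statistics there are uniform bounds when the blocks are sampled at random \cite{CCB}, and exponential bounds for a single kernel \cite{Maurer}. Minsker and Yao \cite{MinskerYao} treat complete $U$-processes of growing order. Saks, Srinivasan and Valieva \cite{SSV} extend the scalar read-$k$ bounds to sources with limited independence. Learning under Dobrushin's condition is the subject of \cite{DDDJ,Dob26}. That condition does not cover networked samples, in which an observation may be determined by the others.

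In the realizable case, Proposition \ref{propRel} has the logarithmic factor familiar from consistent learners on independent data. We do not know whether some other rule attains the error $O(d/\nu^*)$ on every hypergraph.

\appendix

\section{Proof of Theorem \ref{thmMain}}\label{apMain}

Fix a schedule satisfying (\ref{eqSchedule}) and put $Z_j=\sup_f|Q_jf-Q_{j+1}f|$. By (\ref{eqTelescope}) we have $Z\le\sum_jZ_j$. Let $Y_t,Y_t'$ be the points that Lemma \ref{lemSwap} provides at step $j$, and define
\[
W_j=\sup_f\Big|\frac1{T_j}\sum_{t=1}^{T_j}\big(f(Y_t)-f(Y_t')\big)\Big|,\qquad
\widetilde W_j=\sup_f\Big|\frac1{T_j}\sum_{t=1}^{T_j}\eps_t\big(f(Y_t)-f(Y_t')\big)\Big| .
\]
Part $(i)$ of the lemma gives $Z_j\le\E[W_j\,|\,\xi]$. By part $(ii)$, applied to each $t$ with $\eps_t=-1$, the variables $W_j$ and $\widetilde W_j$ have the same law. For fixed points, the expectation of $\widetilde W_j$ over the signs is at most $2R(T_j)$. Hence
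\begin{equation}\label{eqGeneral}
\E Z\le2\sum_{j\ge0}R(T_j).
\end{equation}
The doubling schedule turns this into (\ref{eqMain}).

For (\ref{eqDini}) take $N_j=N^{(3/2)^j}$, $m_j=N_j^{1/2}$ and $T_j=\lceil m_j\rceil$. Then (\ref{eqSchedule}) holds. Put $m_{-1}=N^{1/3}$. The measure $dm/(m\ln m)$ gives mass $\ln(3/2)$ to each interval $[m_{j-1},m_j]$. As $R$ is non-increasing,
\[
R(T_j)=R(m_j)\le\frac1{\ln(3/2)}\int_{m_{j-1}}^{m_j}\frac{R(m)}{m\ln m}\,dm .
\]
Now (\ref{eqDini}) follows from (\ref{eqGeneral}) and $2/\ln(3/2)<5$.

For (\ref{eqMainTail}) return to the doubling schedule, and assume that the series converges. Flipping one sign changes $\widetilde W_j$ by at most $2/T_j$. Jensen's inequality and the bounded differences inequality \cite{BLM}, applied for fixed points, give
\[
\E e^{sZ_j}\le\E e^{s\widetilde W_j}\le\exp\Big(2sR(T_j)+\frac{s^2}{2T_j}\Big)\qquad(s\ge0).
\]
Let $\sigma=\sum_jT_j^{-1/2}\le(2+2\sqrt2)/\sqrt N$. The numbers $p_j=\sigma\sqrt{T_j}$ satisfy $\sum_j1/p_j=1$. H\"older's inequality with these exponents and monotone convergence yield
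\[
\E e^{sZ}\le\prod_j\big(\E e^{sp_jZ_j}\big)^{1/p_j}\le\exp\Big(2s\sum_jR(T_j)+\frac{s^2\sigma^2}2\Big).
\]
By Markov's inequality, $Z$ exceeds $2\sum_jR(T_j)+\sigma\sqrt{2\ln(1/\delta)}$ with probability at most $\delta$. Finally, $\sqrt2\,\sigma<7/\sqrt N$. $\Box$

\section{Proof of Theorem \ref{thmMinimax}}\label{apMinimax}

The sets $\{(x,y):h(x)\ne y\}$ with $h\in\cH$ form a class of VC dimension $d$. The excess risk of a minimizer of the weighted empirical error is at most twice the uniform deviation over this class, and it never exceeds one. So the upper bound follows from Corollary \ref{corVC}.

For the lower bound, let $x_1,\ldots,x_d$ be shattered by $\cH$ and put
\[
\gamma=\min\Big\{\tfrac12,\sqrt{d/(8\nu^*)}\Big\}.
\]
For $\theta\in\{0,1\}^d$, let $D_\theta$ pick a point $x_j$ uniformly and give it the label $\theta_j$ with probability $(1+\gamma)/2$. Let $D_*$ pick a point uniformly and label it by a fair coin.

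By linear programming duality there are numbers $c_v\ge0$ with $\sum_vc_v=\nu^*$ and $\sum_{v\in A_i}c_v\ge1$ for all $i$. Each source $v$ is \emph{active} with probability $1-e^{-c_v}\le c_v$, and independently it carries a labelled point $U_v$ with law $D_\theta$. The edge $A_i$ contains an active source with probability $a_i\ge1-1/e>1/2$. In that case, with probability $1/(2a_i)$, we let $X_i=U_v$ for the first active $v\in A_i$ in a fixed order of $V$. In all other cases $X_i$ is a fresh draw from $D_*$. The private randomness needed for this is stored in one source of $A_i$. We obtain a $G$-sample in which every observation has law $(D_\theta+D_*)/2$.

Under this law the best classifier assigns $\theta_j$ to $x_j$, and $\cH$ contains such a classifier. Thus any classifier $g$ has excess risk
\begin{equation}\label{eqExcess}
\frac\gamma{2d}\,\big|\{j:g(x_j)\ne\theta_j\}\big| .
\end{equation}
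The sample is a function of the set of active sources, of the points $U_v$ at those sources, and of private randomness whose law does not involve $\theta$. If $\theta$ and $\theta'$ differ in one coordinate, the Kullback--Leibler divergence between the two laws of the sample is therefore at most
\[
\sum_vc_v\,\mathrm{KL}(D_\theta\|D_{\theta'})=\frac{\nu^*}d\,\gamma\ln\frac{1+\gamma}{1-\gamma}\le\frac{4\gamma^2\nu^*}d\le\frac12 .
\]
By Pinsker's inequality their total variation distance is at most $1/2$. For uniformly random $\theta$, any learning rule thus misclassifies each $x_j$ with probability at least $1/4$. By (\ref{eqExcess}), some $\theta$ has expected excess risk at least $\gamma/8\ge\frac1{24}\min\{1,\sqrt{d/\nu^*}\}$. $\Box$

\section{Proof of Proposition \ref{propRel}}\label{apRel}

Use the doubling schedule and put $\gamma_j=2^{-j/2}\gamma/21$, so that $\sum_j\gamma_j\le\gamma/6$. Define
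\[
L_j=\sup_{B\in\cB}\Big(|Q_j(B)-Q_{j+1}(B)|-\gamma_j\big(Q_j(B)+Q_{j+1}(B)\big)\Big).
\]
For the points of step $j$ write $z_t=1_B(Y_t)-1_B(Y_t')$. Since $z_t^2\le1_B(Y_t)+1_B(Y_t')$, Lemma \ref{lemSwap}$(i)$ shows that $L_j$ is at most the conditional expectation, given $\xi$, of
\[
\sup_{B\in\cB}\ \max_{\pm}\ \frac1{T_j}\sum_t\big(\pm z_t-\gamma_jz_t^2\big).
\]
By Lemma \ref{lemSwap}$(ii)$, the law of this variable is unchanged if each $z_t$ is replaced by $\eps_tz_t$. For a fixed vector $z$, the inequality $\cosh x\le e^{x^2/2}$ gives
\[
\E\exp\Big(2\gamma_j\sum_t\big(\eps_tz_t-\gamma_jz_t^2\big)\Big)\le1 .
\]
We have $d\le2T_j\le3\cdot2^jN$. By Lemma \ref{lemRad}$(iii)$, at most $M_j=(3e2^jN/d)^d$ vectors $z$ occur for fixed points. Hence $\E e^{2\gamma_jT_jL_j}\le2M_j$. Markov's inequality and a union bound show that with probability at least $1-\delta$, for all $j$,
\[
L_j\le b_j:=\frac{\ln(2^{j+2}M_j/\delta)}{2\gamma_jT_j}\le\frac{4(j+1)N\Delta}{\gamma_j2^jN}=84\,(j+1)\,2^{-j/2}\,\frac\Delta\gamma .
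\]
In particular $\sum_jb_j\le C\Delta/\gamma$.

On this event, fix $B$ and put $q_j=Q_j(B)$ and $\kappa_j=(1+\gamma_j)/(1-\gamma_j)$. The bound on $L_j$ implies
\[
q_{j+1}\le\kappa_j(q_j+b_j)\qquad\text{and}\qquad q_j\le\kappa_j(q_{j+1}+b_j).
\]
Moreover $\prod_j\kappa_j\le\exp(3\sum_j\gamma_j)\le e^{\gamma/2}\le1+\gamma$. We iterate the two inequalities and use $q_0=P_w(B)$ and $q_j\to P(B)$. This bounds each of $P(B)$ and $P_w(B)$ by $1+\gamma$ times the sum of the other and $\sum_jb_j$. $\Box$

\section{Proof of Proposition \ref{propFinner}}\label{apFinner}

For $1\le i<l\le n$ let $K_{il}$ be independent and uniform on the cyclic group $\mathbb Z_{q_i}$. Define recursively
\[
X_l=\Big(l,\ (K_{il}+c_i)_{i<l},\ (K_{lj})_{j>l}\Big),
\]
where $c_1=0$ and $c_i\in\mathbb Z_{q_i}$ is an injective encoding of $(X_1,\ldots,X_{i-1})$. The range of this tuple depends only on $q_1,\ldots,q_{i-1}$, so we can choose $q_i\ge1/\alpha$ large enough for the encoding to exist. By induction, $c_i$ depends only on keys $K_{hj}$ with $h<i$.

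Each key $K_{il}$ thus corresponds to two coordinates, namely $K_{il}$ in $X_i$ and $K_{il}+c_i$ in $X_l$. To bound $\E\prod_lg_l(X_l)^{1/2}$, we integrate out the keys in decreasing lexicographic order. When the turn of $K_{il}$ comes, the coordinates of all later keys have been removed. The remaining shifts $c_h$ have $h\le i$ and do not involve $K_{il}$. So this key appears only in its own two coordinates, each of which is uniform given the earlier keys. The Cauchy--Schwarz inequality then replaces $g_i$ and $g_l$ by their uniform averages over these coordinates. At the end every $g_l$ has been averaged over all its coordinates. The same order of integration shows that the coordinates of a single $X_l$ are independent and uniform. This proves (\ref{eqFinner}) with $w_i=1/2$.

Let $\cB$ consist of all possible values of the set $\{X_1,\ldots,X_n\}$. Every member has probability at most $\alpha$ under $P$, and one member contains the whole sample. It remains to bound the VC dimension. If three distinct points are shattered, they lie in a common member, so their first entries are distinct, say $h<i<l$. The points with entries $i$ and $l$ determine $c_i$, and hence the point with entry $h$. Every member that contains the former two therefore contains the third, a contradiction. $\Box$

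\section{Proof of Theorem \ref{thmStar}}\label{apStar}

Let $k=2^L$ with $L\ge3$, and $n=k^2$. Let $V_L$ be the set of $k$-element subsets of $[n]$, let the sources be fair bits, and put $A_i=\{v\in V_L:i\in v\}$. The observations $X_i=(i,\xi_{A_i})$ form a read-$k$ family with values in
\[
\cX_L=\big\{(i,x):i\in[n],\ x\in\{0,1\}^{A_i}\big\}.
\]
For $J\subseteq[n]$ let $V(J)=\{v\in V_L:J\subseteq v\}$. For points $y=(i,x)$ and $y'=(i',x')$ and a configuration $\eta\in\{0,1\}^{V_L}$ define
\begin{align*}
s_\eta(y)&=\min\big\{|J|:\ i\in J,\ x=\eta\text{ on }V(J)\big\},\\
\rho(y,y')&=\min\big\{|J|:\ i,i'\in J,\ x=x'\text{ on }V(J)\big\}.
\end{align*}
The minima exist because $V(J)$ is empty for $|J|>k$. From $V(J\cup J')=V(J)\cap V(J')$ we get
\begin{equation}\label{eqTriangle}
\rho(y,y')\le s_\eta(y)+s_\eta(y'),\qquad s_\eta(y')\le s_\eta(y)+\rho(y,y').
\end{equation}
Put $\psi(s)=\max\{0,1-L^{-1}\log_2s\}$ and $f_\eta(y)=\psi(s_\eta(y))$. Let $\cF_L$ be the class of these functions, extended by zero to the disjoint union $\cX$ of all $\cX_L$, and let $\cF=\bigcup_L\cF_L$.

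We first bound the deviation from below. Taking $J=\{i\}$ shows that $f_\xi(X_i)=1$ for all $i$. Now fix $\eta$. If $f_\eta(X_i)>0$, then $\xi=\eta$ on $V(J)$ for some $J$ with $|J|\le k-1$. Enlarging $J$, we may assume $|J|=k-1$, and then $|V(J)|=n-k+1$. A union bound over $J$ gives
\[
Pf_\eta\le n^k\,2^{-(n-k+1)}\le2^{k(2L+1-k)}\le2^{-k},
\]
since $k\ge2L+2$. The choice $\eta=\xi$ yields the claimed deviation.

It remains to bound $R(m)$ for an integer $m\ge4$. Fix $m$ points of $\cX$. At most $m$ of the spaces $\cX_L$ contain one of them, and all other classes $\cF_L$ vanish on the points. Consider an $L$ for which $\cX_L$ does contain a point. If $|V_L|\le\sqrt m$, then $\cF_L$ has at most $2^{\sqrt m}$ members.

Otherwise $\sqrt m<n^k=2^{2L2^L}$, and hence $\log_2\log_2m\le3L$. Given $\eta$, let $y_*$ minimize $s_\eta$ among the chosen points of $\cX_L$, and put $a=s_\eta(y_*)$. For any chosen point $y\in\cX_L$ let $u=\max\{a,\rho(y_*,y)\}$. By (\ref{eqTriangle}) and the minimality of $a$,
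\[
u/2\le s_\eta(y)\le2u .
\]
Doubling the argument changes $\psi$ by at most $1/L$, and $\psi$ is non-increasing. Therefore
\[
\Big|f_\eta(y)-\min\big\{\psi(a),\psi(\rho(y_*,y))\big\}\Big|\le\frac1L .
\]
The approximating function is determined by $y_*$ and the number $\psi(a)\in[0,1]$. Rounding this number to a multiple of $1/m$, we cover $\cF_L$ on the points by $m(m+1)$ vectors, with error at most $3/\log_2\log_2m+1/m$.

Altogether, $M=1+m\max\{2^{\sqrt m},m(m+1)\}$ vectors cover $\cF$ with this error. Lemma \ref{lemRad}$(ii)$ gives
\[
R(m)\le\frac3{\log_2\log_2m}+\frac1m+\sqrt{\frac{2\ln(2M)}m}\le\frac C{\log_2\log_2m}\,.\qquad\Box
\]

\begin{thebibliography}{99}

\bibitem{VC}
V.~N. Vapnik and A.~Ya. Chervonenkis, ``On the uniform convergence of relative frequencies of events to their probabilities,'' {\em Theory Probab. Appl.}, vol.~16, pp.~264--280, 1971.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart, {\em Concentration Inequalities}. Oxford University Press, 2013.

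\bibitem{Janson}
S.~Janson, ``Large deviations for sums of partly dependent random variables,'' {\em Random Structures Algorithms}, vol.~24, pp.~234--248, 2004.

\bibitem{Usunier}
N.~Usunier, M.-R. Amini, and P.~Gallinari, ``Generalization error bounds for classifiers trained with interdependent data,'' in {\em NIPS}, 2005.

\bibitem{ZhangAmini}
R.-R. Zhang and M.-R. Amini, ``Generalization bounds for learning under graph-dependence: A survey,'' arXiv:2203.13534.

\bibitem{Finner}
H.~Finner, ``A generalization of H\"older's inequality and some probability inequalities,'' {\em Ann. Probab.}, vol.~20, pp.~1893--1901, 1992.

\bibitem{GLSS}
D.~Gavinsky, S.~Lovett, M.~Saks, and S.~Srinivasan, ``A tail bound for read-$k$ families of functions,'' {\em Random Structures Algorithms}, vol.~47, pp.~99--108, 2015.

\bibitem{WGR}
Y.~Wang, Z.-C. Guo, and J.~Ramon, ``Learning from networked examples,'' in {\em ALT}, 2017. arXiv:1405.2600.

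\bibitem{Haussler}
D.~Haussler, ``Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension,'' {\em J. Combin. Theory Ser. A}, vol.~69, pp.~217--232, 1995.

\bibitem{Sauer}
N.~Sauer, ``On the density of families of sets,'' {\em J. Combin. Theory Ser. A}, vol.~13, pp.~145--147, 1972.

\bibitem{GineZinn}
E.~Gin\'e and J.~Zinn, ``Some limit theorems for empirical processes,'' {\em Ann. Probab.}, vol.~12, pp.~929--989, 1984.

\bibitem{HausslerWelzl}
D.~Haussler and E.~Welzl, ``$\eps$-nets and simplex range queries,'' {\em Discrete Comput. Geom.}, vol.~2, pp.~127--151, 1987.

\bibitem{WWLP}
Y.~Wang, Y.~Wang, X.~Liu, and J.~Pu, ``On the ERM principle with networked data,'' in {\em AAAI}, 2018. arXiv:1711.04297.

\bibitem{Hoeffding}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' {\em J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.

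\bibitem{ABCH}
N.~Alon, S.~Ben-David, N.~Cesa-Bianchi, and D.~Haussler, ``Scale-sensitive dimensions, uniform convergence, and learnability,'' {\em J. ACM}, vol.~44, pp.~615--631, 1997.

\bibitem{LRS}
T.~Liang, A.~Rakhlin, and K.~Sridharan, ``Learning with square loss: Localization through offset Rademacher complexity,'' in {\em COLT}, 2015.

\bibitem{DGL}
L.~Devroye, L.~Gy\"orfi, and G.~Lugosi, {\em A Probabilistic Theory of Pattern Recognition}. Springer, 1996.

\bibitem{CCB}
S.~Cl\'emen\c{c}on, A.~Bellet, and I.~Colin, ``Scaling-up empirical risk minimization: Optimization of incomplete $U$-statistics,'' arXiv:1501.02629.

\bibitem{Maurer}
A.~Maurer, ``Exponential finite sample bounds for incomplete $U$-statistics,'' arXiv:2207.03136.

\bibitem{MinskerYao}
S.~Minsker and S.~Yao, ``Deviation inequalities for $U$-processes of growing order, with applications to half-space depth,'' arXiv:2608.12056.

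\bibitem{SSV}
M.~Saks, A.~Srinivasan, and R.~Valieva, ``Concentration from product moments via an additional element of randomness,'' arXiv:2608.04125.

\bibitem{DDDJ}
Y.~Dagan, C.~Daskalakis, N.~Dikkala, and S.~Jayanti, ``Learning from weakly dependent data under Dobrushin's condition,'' in {\em COLT}, 2019.

\bibitem{Dob26}
``Uniform convergence and optimal agnostic learning under Dobrushin dependence,'' arXiv:2612.24970.

\end{thebibliography}

\end{document}
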